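# Spiral waves in the nonlocal complex Ginzburg–Landau equation: a corrected theorem with a short proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** The main theorem of arXiv:2401.15226 asserts the existence of a family of spiral waves in a nonlocal complex Ginzburg–Landau equation, together with expansions of that family. We show that the theorem is false as stated, for every value of the twist parameter $\beta<0$. Its small parameter $\delta$ must be determined by $\beta$ and cannot tend to zero with the bifurcation parameter $\varepsilon$. We then prove a corrected theorem for small $|\beta|$, with a counterpart of each asserted expansion. The proof uses an exact reduction to a local equation, an explicit approximate solution, and one contraction. At $\varepsilon=0$ it also gives Hagan's exponentially small wavenumber with relative error $O(\beta^2)$.

## 1. Introduction

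### The equation and the claim

Fix $\eta,D>0$ and let $\Delta_1=\partial_r^2+r^{-1}\partial_r-r^{-2}$. The waves $w(r)e^{-i\lambda t}$ studied by Jaramillo [J] are the bounded solutions of
$$
Kw+f(|w|^2)w=0, \tag{1}
$$
where
$$
K=\eta(1-\varepsilon^2D\Delta_1)^{-1}\Delta_1,\qquad f(P)=1+i\lambda-(1+i\beta)P+n(P,\varepsilon).
$$
This is the form in which [J] uses its Hypothesis (H2). We identify $w$ with $w(r)e^{i\theta}$ on $\mathbb R^2$. Then $\Delta_1$ becomes $\Delta$, and $(1-\varepsilon^2D\Delta)^{-1}$ is convolution with a radial probability measure.

We assume that $n$ and $\partial_Pn$ are $C^1$ on $[0,4]\times[-1,1]$ and that $n(\cdot,0)=0$. This covers the terms $N=\sum c_j(\varepsilon)|w|^{2j}w$ of Hypothesis (H1) in [J], with the regularity in $\varepsilon$ that is implicit there.

Let $\rho_0$ be the Ginzburg–Landau vortex profile, which solves $\Delta_1\rho_0+(1-\rho_0^2)\rho_0=0$. We use the following classical facts [CEQ, HH]: $\rho_0$ extends to a smooth odd function, $\rho_0'>0$, and
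$$
\rho_0=1-\tfrac12r^{-2}+O(r^{-4}),\qquad \rho_0'=O(r^{-3})\qquad(r\to\infty). \tag{2}
$$

Theorem 1 of [J] claims that for each fixed $\beta<0$ there is a $C^1$ family of solutions $w=\rho e^{i\phi}$, $|\varepsilon|<\varepsilon_0$, with
$$
\lambda=\beta+\delta^2\Omega(\beta),\qquad \delta\sim\varepsilon^{1/4}.
$$
With $\tilde r=r/\sqrt{\eta-\varepsilon^2D}$ and $\Lambda=\sqrt{-\beta\Omega}$, it claims further that:

- the leading phase $\phi_0$ behaves like $\beta^{-1}\log K_0(\Lambda\delta\tilde r)+c_1$ at infinity;
- the amplitude is $\rho_0-\frac12\rho_0(\partial_{\tilde r}\phi_0)^2$ up to higher order terms;
- $\rho\to1+\delta^2c_2$ and $\partial_r\phi\to-\Lambda\delta/(\beta\sqrt{\eta-\varepsilon^2D})$ as $r\to\infty$.

### Results

The claim implies $\lambda\to\beta$ as $\varepsilon\to0$, and this is impossible.

**Theorem A.** *For every $\beta\ne0$ there is $c>0$ such that, if $|\varepsilon|+|\lambda-\beta|<c$, the only solution of (1) with $|w|\le2$ is $w=0$. If $n=0$ and $\varepsilon\neq0$, every bounded solution satisfies $|w|\le1$.*

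The error in [J] is in §4.1. There $\beta\rho_0(1-\rho_0^2)$ is treated as $O(\delta^2)$, which is false in the core of the spiral. The resulting forcing term $\delta^{-2}(1-\rho_0(S/\delta)^2)$ is then handled as a fixed function of $S$, although it equals $\delta^{-2}$ at $S=0$.

The expansions become true when $\delta$ is chosen correctly. Let $\gamma$ be Euler's constant and put
$$
G(r)=\int_0^r t\rho_0^2(1-\rho_0^2)\,dt .
$$
By (2), $G(r)=\log r+C_*+O(r^{-2})$ for a constant $C_*$. Write $C[0,\infty]$ for the continuous functions with a finite limit at infinity, with the supremum norm.

**Theorem B.** *There is $\beta_0>0$ such that for each $\beta\in(-\beta_0,0)$ there are a number*
$$
\delta=\frac2{|\beta|}\exp\Big(C_*-\gamma-\frac{\pi}{2|\beta|}\Big)\big(1+O(\beta^2)\big)
$$
*and an explicit increasing function $\phi_0$ with the following properties. For $|\varepsilon|<\delta^3$, equation (1) has a solution $(\lambda,\,w=\rho e^{i\phi})$ with $\rho(0)=\phi(0)=0$. The map $\varepsilon\mapsto(\lambda,\rho,\partial_r\phi)$ is $C^1$ into $\mathbb R\times C[0,\infty]^2$. With $\tilde r=r/\sqrt\eta$, $\Omega=-\beta$ and $\Lambda=\sqrt{-\beta\Omega}$:*

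**(a)** $\lambda=\beta+\delta^2\Omega\,(1+O(\beta^2))$.

**(b)** $\partial_{\tilde r}\phi=\phi_0'(\tilde r)(1+O(\beta^2))$, *and* $\phi_0(\tilde r)=\beta^{-1}\log K_0(\Lambda\delta\tilde r)+c_1+o(1)$ *as* $\tilde r\to\infty$.

**(c)** $\rho=\rho_0(\tilde r)(1+O(\beta^2))$, *and for* $\tilde r\ge1$,
$$
\rho=\rho_0(\tilde r)-\tfrac12\rho_0(\tilde r)\,\phi_0'(\tilde r)^2\big(1+O(\beta^2+\tilde r^{-1})\big).
$$

**(d)** *As $r\to\infty$,*
$$
\rho\to A=1-\tfrac12\delta^2(1+O(\beta^2)),\qquad \partial_r\phi\to\kappa=-\frac{\Lambda}{\beta}\frac{\delta}{\sqrt\eta}(1+O(\beta^2)),
$$
*and $f(A^2)=\eta\kappa^2/(1+\varepsilon^2D\kappa^2)$ exactly.*

*The number $\beta_0$ and the $O$-constants depend only on $\eta$, $D$ and $n$.*

The range $|\varepsilon|<\delta^3$ contains the scaling $\varepsilon=\delta^4$ of [J]. Replacing $\eta$ by $\eta-\varepsilon^2D$ in the expansion of $\kappa$ changes it by less than the stated error.

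**Scope.** Theorem B requires small $|\beta|$. I do not prove existence for large $|\beta|$, and I know of no such proof even for the local equation $\varepsilon=0$. By Theorem A, the statement in [J] fails in that range too.

### Previous work and what is new

For the local equation with small twist, existence is due to Kopell and Howard [KH]; see also Greenberg [G]. Scheel [S] treated reaction–diffusion systems near a Hopf bifurcation. Hagan [H] derived the exponentially small wavenumber formally. Aguareles, Baldomá and M-Seara [ABS] proved that law, for any number of arms, by matching inner and outer solutions. Their relative error is $O(1/|\log|\beta||)$. (The arXiv version of [ABS] prints $-C_*$ in the exponent. The computation in §4 gives $+C_*$.)

For (1), the only argument I know is that of [J]. It uses Fredholm theory in doubly weighted Sobolev spaces, a separate theorem on target patterns, and two nested implicit function arguments.

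The proof below uses none of these existence results. Apart from standard analysis, its inputs are the stated facts about $\rho_0$ and textbook formulas for Bessel functions. Two steps make it short:

1. The nonlocal operator is removed by a pointwise change of unknown (§3).
2. Using $e^{G(r)}$ as the radial variable makes Hagan's outer solution accurate on the whole half-line, so no matching is needed (§4).

The auxiliary field in §3 is familiar from [SK]. The Hopf–Cole solution with a Bessel function of imaginary order is from [H]. The growth argument in §2 is a standard device for planar Liouville theorems.

From now on we rescale $r$ so that $\eta=1$. Then $K=(1-\tau\Delta_1)^{-1}\Delta_1$, where $\tau=\varepsilon^2D/\eta$ in the original parameters.

## 2. Proof of Theorem A

Put $u=we^{i\theta}$ and $Z=(1-\tau\Delta)^{-1}u$. Then $|Z|\le\|u\|_\infty$, and (1) gives
$$
\Delta Z=-f(|u|^2)u,\qquad Z=(1-\tau f(|u|^2))u. \tag{3}
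$$
In particular $Z$ is $C^1$, and $Z(0)=0$ because $Z$ is odd.

If $n=0$ and $\tau>0$, the second identity gives $|u|\,(1+\tau(|u|^2-1))\le\|u\|_\infty$. Hence $\|u\|_\infty\le1$, which is the last assertion.

Suppose now that there are nonzero solutions with $|u_j|\le2$, $\varepsilon_j\to0$ and $\lambda_j\to\beta$. Let $\mu_j=\|Z_j\|_\infty\in(0,2]$, and choose $\xi_j$ with $|Z_j(\xi_j)|=\mu_j/4$. By (3), the functions $Y_j=Z_j(\xi_j+\cdot)/\mu_j$ and their Laplacians are uniformly bounded, and $u_j-Z_j\to0$ uniformly. Along a subsequence, $\mu_j\to\mu\in[0,2]$ and $Y_j\to Y$ in $C^1_{\rm loc}$, where
$$
\Delta Y+(1+i\beta)(1-\mu^2|Y|^2)Y=0,\qquad |Y|\le1,\qquad |Y(0)|=\tfrac14 .
$$
The quantity $(1-i\beta)\bar Y\Delta Y$ is real, so
$$
\operatorname{div}\operatorname{Im}\big[(1-i\beta)\bar Y\nabla Y\big]=-\beta|\nabla Y|^2 .
$$
Let $I(t)=\int_{|\xi|<t}|\nabla Y|^2$. The divergence theorem and the Cauchy–Schwarz inequality give $I^2\le C\,tI'$. If $I(t_0)>0$, then $(-1/I)'\ge1/(Ct)$ for $t\ge t_0$, which is impossible because $-1/I<0$.

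So $Y$ is constant. The equation then forces $\mu^2/16=1$, a contradiction. ∎

## 3. Reduction to two real equations

Put $q=-\beta>0$, always taken small. The constants in $\lesssim$, $\asymp$ and $O(\cdot)$ are independent of $q$, $\varepsilon$ and $r$.

### Removing the nonlocal operator

For $|\lambda|\le1$ and small $\varepsilon$, the map $P\mapsto Q=P|1-\tau f(P)|^2$ fixes $0$ and has derivative $1+O(\varepsilon^2)$ on $[0,4]$. It therefore has an inverse $P=\Pi(Q)$ on $[0,3]$. Define $F$ and $E$ by
$$
F(Q)=\frac{f(\Pi(Q))}{1-\tau f(\Pi(Q))}=1+i\lambda-(1-iq)Q+E(Q,\lambda,\varepsilon).
$$
Then $E$ and $\partial_QE$ are $C^1$, and
$$
|E|+|\partial_QE|+|\partial_\lambda E|\lesssim|\varepsilon|. \tag{4}
$$

Suppose that $|z|^2\le3$, that $z=O(r)$ and $z'=O(1)$ at $0$, and that
$$
\Delta_1z+F(|z|^2)z=0. \tag{5}
$$
The bounds at $0$ ensure that $ze^{i\theta}$ solves the planar equation across the origin. Set
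$$
w=(1+\tau F(|z|^2))z. \tag{6}
$$
Since $1+\tau F=(1-\tau f)^{-1}$, we have $|w|^2=\Pi(|z|^2)$. Also $w=(1-\tau\Delta_1)z$. Thus $Kw=\Delta_1z=-f(|w|^2)w$, and it suffices to solve the local equation (5).

### Amplitude and phase

Write
$$
p=\rho_0^2,\qquad g=1-p,\qquad W=rp,\qquad \mathcal Dh=(Wh)'/W,
$$
so that $G'=Wg$. With $\delta$ to be chosen in §4, we seek
$$
z=\rho_0\exp\Big(a+i\int_0^rv\Big),\qquad \lambda=-q+q\delta^2+\ell .
$$
For $\zeta=a'+iv$, equation (5) reads $\mathcal D\zeta+\zeta^2-g+F=0$. Its real and imaginary parts are
$$
\mathcal Da'+a'^2-v^2-p(e^{2a}-1)+\operatorname{Re}E=0, \tag{7}
$$
$$
\mathcal Dv+2a'v+\lambda+qpe^{2a}+\operatorname{Im}E=0,
$$
where $E=E(pe^{2a},\lambda,\varepsilon)$. Adding $q$ times (7) to the second equation cancels $qpe^{2a}$. In terms of $s=v+qa'$, the result is
$$
\mathcal Ds-qs^2-qg+q\delta^2+\ell=-(1+q^2)a'(2s-qa')-\operatorname{Im}E-q\operatorname{Re}E. \tag{8}
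$$
We solve (7) and (8) for $(a,s,\ell)$.

## 4. An explicit approximate phase

Let $B=K_{iq}$ be the modified Bessel function of order $iq$. It is real and satisfies $(x\partial_x)^2B=(x^2-q^2)B$.

**Lemma 1.** *The derivative $B'$ has a zero $x_0=2e^{-\gamma-\pi/(2q)}(1+O(q^2))$, and*
$$
B\asymp K_0\ \text{ on }[x_0,\infty),\qquad -xB'\asymp q\log(x/x_0)\ \text{ on }[x_0,1],\qquad -B'\asymp K_1\ \text{ on }[1,\infty).
$$
*Moreover $B/K_0\to1$ and $-B'/B\to1$ as $x\to\infty$.*

*Proof.* We use the standard formulas [DLMF, §§10.25, 10.27, 10.32]
$$
B(x)=\int_0^\infty e^{-x\cosh t}\cos(qt)\,dt
=\frac1q\operatorname{Im}\Big[\Gamma(1+iq)\Big(\frac2x\Big)^{iq}\sum_{j\ge0}\frac{(x^2/4)^j}{j!\,(1-iq)_j}\Big].
$$
In the integral, $|1-\cos qt|\le q^2t^2/2$, and the weight concentrates at $t=0$ as $x\to\infty$. Hence $B/K_0$ and $-B'/K_1$ tend to $1$ as $x\to\infty$. For each fixed $x_1>0$, they also tend to $1$ uniformly on $[x_1,\infty)$ as $q\to0$. It remains to find $x_0$ and to treat $x\le x_1$, where $x_1$ is a small absolute constant.

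Put $c_q=|\Gamma(1+iq)|\asymp1$ and
$$
\alpha=q\log(2/x)+\arg\Gamma(1+iq)=q\big(\log(2/x)-\gamma+O(q^2)\big).
$$
The $j$-th term in the bracket has argument $\alpha+O(jq)$. So for $x\le\frac12$ the terms with $j\ge1$ contribute $O(x^2\log(1/x))$ to $B$ and to $xB'$. Thus
$$
B=c_q\,q^{-1}\sin\alpha+O(x),\qquad -xB'=c_q\cos\alpha+O(x).
$$
At the two points where $\alpha=\pi/2\pm q^3$, the value of $x$ is exponentially small, so $B'$ has opposite signs there. This gives $x_0$. On $[x_0,x_1]$ we have $\sin\alpha\asymp q\log(1/x)$, and so $B\asymp K_0$.

Let $t=\log(x/x_0)$. For $0\le t\le1$, we have $\partial_t(-xB')=(q^2-x^2)B\asymp q$. For $t\ge1$ and $x\le x_1$, we have $\cos\alpha=\sin(qt+O(q^3))\asymp qt$. In that range $x/t$ is increasing, so $x\le x_1qt$, and the error $O(x)$ is absorbed. In both cases $-xB'\asymp qt$. ∎

Now define
$$
\delta=\frac{x_0e^{C_*}}q,\qquad R=\frac1{q\delta},\qquad x(r)=x_0e^{G(r)},\qquad y=-\frac{xB'}B,
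$$
$$
s_0(r)=\frac{y(x(r))}{qW(r)},\qquad \phi_0(r)=\int_0^rs_0,\qquad M(r)=W(r)B(x(r))^2 .
$$
This $\delta$ has the form stated in Theorem B. For $r\ge1$ we have $x(r)=(r+O(1/r))/R$. By (2), the functions $\chi_1=gW^2$ and $\chi_2=ge^{2(G-C_*)}$ satisfy
$$
|1-\chi_1|+|1-\chi_2|\lesssim(1+r)^{-2}. \tag{9}
$$
Bessel's equation gives $xy'=q^2+y^2-x^2$. Together with $G'=Wg$, this yields the exact identities
$$
\mathcal Ds_0-q\chi_1s_0^2-qg+q\delta^2\chi_2=0,\qquad \big(\log B(x(r))\big)'=-q\chi_1s_0. \tag{10}
$$

Substitute $s=s_0+\sigma$. By (10), equations (7) and (8) become
$$
-\mathcal Da'+2pa=h_1,\qquad M^{-1}(M\sigma)'+\ell=h_2, \tag{11}
$$
where
$$
\begin{aligned}
h_1&=a'^2-(s-qa')^2-p(e^{2a}-1-2a)+\operatorname{Re}E,\\
h_2&=q\chi_1\sigma^2+q(1-\chi_1)s^2-q\delta^2(1-\chi_2)-(1+q^2)a'(2s-qa')-\operatorname{Im}E-q\operatorname{Re}E .
\end{aligned}
$$

### Weights

Let $\bar r=\min(\max(r,1),R)$, and put
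$$
L=\log\frac{eR}{\bar r},\qquad U=\frac1{q\bar rL^2},\qquad V=\frac{\log(e\bar r)}{\bar rL},\qquad m=q\,(\bar r^{-9/4}+U^2).
$$
The numbers $L$ and $\log(e\bar r)$ are at least $1$, and their sum is $2+\log R\asymp1/q$. So each is $\lesssim1/q$ and their product is $\gtrsim1/q$. Also $\bar rL^2\lesssim R$. Therefore
$$
\delta+q/\bar r\lesssim U\lesssim V\lesssim q\,\bar r^{-3/4},\qquad qV\lesssim1/\bar r. \tag{12}
$$

We have $W\asymp r^3$ and $G\asymp r^4$ on $[0,1]$, while $W\asymp r$ and $G\asymp\log(er)$ on $[1,\infty)$. Recall that $K_0\asymp\log(e/x)$ for $x\le1$ and $K_0\asymp K_1\asymp x^{-1/2}e^{-x}$ for $x\ge1$. Lemma 1 now gives
$$
s_0\asymp\min(r,1)\,V,\qquad
M\asymp\begin{cases}r^3/q^2,&r\le1,\\ rL^2,&1\le r\le R,\\ Re^{-2r/R},&r\ge R.\end{cases} \tag{13}
$$
It also gives $s_0\to\delta$ and $M'/M\to-2/R$ as $r\to\infty$.

## 5. Two linear estimates

**Lemma 2 (phase).** *For $h\in C[0,\infty]$ there is a unique pair $(\sigma,\ell)\in C[0,\infty]\times\mathbb R$ with $M^{-1}(M\sigma)'+\ell=h$. If $|h|\le m$, then $|\ell|\lesssim q\delta^2$ and $|\sigma|\lesssim\min(r,1)\,U$.*

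*Proof.* Since $M$ vanishes at $0$ and at $\infty$, the only possibility is
$$
\ell=\frac{\int_0^\infty Mh}{\int_0^\infty M},\qquad
\sigma=\frac1M\int_0^rM(h-\ell)=-\frac1M\int_r^\infty M(h-\ell).
$$
By l'Hôpital's rule, $\sigma$ has a limit at infinity.

Let $|h|\le m$. On $[R,\infty)$ we have $m\asymp q\delta^2$. By (13),
$$
\int_0^\infty Mm\lesssim\frac1q+q\int_1^R\frac{L^2\,dr}{r^{5/4}}+\frac1q\int_1^R\frac{dr}{rL^2}+q\delta^2R^2\lesssim\frac1q .
$$
Since $\int_0^\infty M\gtrsim R^2$, we get $|\ell|\lesssim q\delta^2\lesssim m$.

The first formula for $\sigma$ gives $|\sigma|\lesssim qr\asymp rU$ on $[0,1]$, and $|\sigma|\lesssim1/(qM)\asymp U$ on $[1,R]$. The second gives $|\sigma|\lesssim Rq\delta^2=U$ on $[R,\infty)$. ∎

For the amplitude, let $\mathcal Aa=-\mathcal Da'+2pa$ and $\psi=1+r\rho_0'/\rho_0$. The function $k\rho_0(kr)$ solves $\Delta_1u+k^2u-u^3=0$. Differentiating at $k=1$ gives
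$$
\mathcal A\psi=2 .
$$
The properties of $\rho_0$ show that $\psi$ is smooth and even, that $\psi\ge1$, and that $\psi=1+O(r^{-2})$. They also show that $\psi'$ is bounded and that $0<W'/W\lesssim1/r$.

**Lemma 3 (amplitude).** *There is an absolute constant $c>0$ with the following property. For $h\in C[0,\infty]$, the equation $\mathcal Aa=h$ has a unique bounded solution $a\in C^1[0,\infty)$. It satisfies $a\to h(\infty)/2$ and $a'\to0$ at infinity, and*
$$
|a(r)|+|a'(r)|\lesssim\sup_{t\ge0}e^{-c|t-r|}|h(t)|,\qquad |a'(r)|\lesssim r\sup|h|. \tag{14}
$$

*Proof.* We use a maximum principle: if $\mathcal Ab\le0$ on $(0,j)$ and $b(j)\le0$, then $b\le0$. To see this, multiply by $Wb_+$ and integrate, using $W(0)=0$.

The $C^1$ solutions of $\mathcal Aa=h$ are the solutions of the Volterra equation
$$
a'=W^{-1}\int_0^rW(2pa-h), \tag{15}
$$
and there is one for each value of $a(0)$. The homogeneous solution with $a(0)=1$ is increasing, so for each $j$ we can arrange $a(j)=0$. The maximum principle then gives $|a|\le\frac12\psi\sup|h|$ on $[0,j]$. A subsequential limit as $j\to\infty$ is a bounded solution.

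Fix $r$ and let $b(t)=\psi(t)\cosh c(t-r)$. Since $\sinh c(t-r)\le ct\cosh c(t-r)$, we have, for small $c$,
$$
\mathcal Ab\ge(2-O(c))\cosh c(t-r)\ge\cosh c(t-r).
$$
As $b\to\infty$, the maximum principle shows that any bounded solution satisfies $|a|\le\mu b$ whenever $\mu>\sup_t|h(t)|/\cosh c(t-r)$. This proves uniqueness and the bound on $a(r)$.

For $r\le1$, the bounds on $a'$ follow from (15). For $r\ge1$, choose $\xi\in[r,r+1]$ with $a'(\xi)=a(r+1)-a(r)$, and integrate $(Wa')'=W(2pa-h)$ from $\xi$ to $r$.

Finally, apply (14) to $a-h(\infty)/2$. Its right-hand side $h-ph(\infty)$ tends to zero, which gives the limits. ∎

The weights $\bar r$, $L$ and $\log(e\bar r)$ are $1$-Lipschitz and at least $1$. Between $r$ and $t$, each therefore changes by a factor of at most $1+|t-r|$. By (14), a bound on $h$ by a product of fixed powers of these weights passes to $a$ and $a'$, uniformly in $q$.

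## 6. Proof of Theorem B

### The contraction

Consider the Banach space of real triples $X=(a,\sigma,\ell)$ with $a,a',\sigma\in C[0,\infty]$, normed by
$$
\|X\|=\sup\frac{|a|+|a'|}{q\bar r^{-3/2}}+\sup\frac{|\sigma|}U+\frac{|\ell|}{q\delta^2}.
$$
For $\|X\|\le1$ and $|\varepsilon|<\delta^3$, evaluate $h_1$ and $h_2$ at $X$. Let $T(X,\varepsilon)$ be the solution of the linear equations (11). Lemmas 2 and 3 give
$$
\|T\|\lesssim\sup\frac{|h_1|}{q\bar r^{-3/2}}+\sup\frac{|h_2|}{m}.
$$

By (12) and (13), $|s|\lesssim q\bar r^{-3/4}$. Both denominators above are $\gtrsim q\delta^2$, and $\delta$ is smaller than every power of $q$. Using (4) and (9), we obtain the following bounds, up to constants, after dividing each term by its denominator.

| Term | Size | Derivative in $X$ |
|---|---|---|
| $h_1-\operatorname{Re}E$ | $q$ | $q$ |
| $q\chi_1\sigma^2$ | $\Vert X\Vert^2$ | $\Vert X\Vert$ |
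| $q(1-\chi_1)s^2$ | $q^2$ | $q^2$ |
| $q\delta^2(1-\chi_2)$ | $\delta^2R^{1/4}\le q^2$ | $0$ |
| $(1+q^2)a'(2s-qa')$ | $q\Vert X\Vert$ | $q$ |
| terms containing $E$ | $\delta/q\le q^2$ | $q^2$ |

Hence
$$
\|T\|\le C(q+\|X\|^2),\qquad \|\partial_XT\|\le C(q+\|X\|).
$$
For small $q$, the map $T(\cdot,\varepsilon)$ is a contraction of the ball $\|X\|\le2Cq$, uniformly in $\varepsilon$. Its fixed point solves (11), hence (5). Then (6) gives a solution $w$ of (1), which we multiply by a constant phase so that $\phi(0)=0$.

For fixed $q$, the weights are bounded above and below, so $T$ is $C^1$ in $(X,\varepsilon)$. The fixed point is therefore $C^1$ in $\varepsilon$. So are $\lambda$ and
$$
\begin{aligned}
\rho&=\rho_0e^a|1+\tau F|=\rho_0e^a(1+O(\delta^6)),\\
\phi'&=v+\big(\arg(1+\tau F)\big)'=v+O(\delta^6\min(r,1)),
\end{aligned} \tag{16}
$$
where $F$ is evaluated at $pe^{2a}$. This proves existence and $C^1$ dependence.

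At the fixed point $\|X\|\lesssim q$, so the table gives $|h_1|\lesssim q^2\bar r^{-3/2}$ and $|h_2|\lesssim q^2m$. Applying Lemmas 2 and 3 once more,
$$
|\ell|\lesssim q^3\delta^2,\quad |\sigma|\lesssim q^2\min(r,1)U,\quad |a|\lesssim q^2\bar r^{-3/2},\quad |a'|\lesssim q^2\min(r,1)\bar r^{-3/2}. \tag{17}
$$

### The expansions

**(a)** This is the bound on $\ell$ in (17).

**(b)** By (12), (13) and (17), $v=s_0+\sigma-qa'=s_0(1+O(q^2))$. By (16), the same holds for $\phi'$. By (10),
$$
\big(\phi_0+q^{-1}\log B(x(r))\big)'=(1-\chi_1)s_0,
$$
which is integrable. Since $x(r)-q\delta r\to0$ and $B/K_0\to1$, the asymptotic formula for $\phi_0$ follows.

**(c)** The first statement follows from (16) and (17). For the second, part (b), (4), (12) and (17) give
$$
h_1=-s_0^2+O(q^2V^2).
$$
The first identity in (10), with (12) and (13), gives $|s_0'|\lesssim V/\bar r$.

Fix $r_1\ge1$. Since $\mathcal A\psi=2$, the function $b=a+\frac12s_0(r_1)^2\psi$ satisfies
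$$
\mathcal Ab=s_0(r_1)^2-s_0^2+O(q^2V^2).
$$
At a point $t$, the right side is bounded by a fixed power of $1+|t-r_1|$ times the value of $C(q^2+1/\bar r)V^2$ at $r_1$. By (14), $|b|\lesssim(q^2+1/\bar r)V^2$ at $r_1$.

For $r\ge1$ we have $V\asymp s_0$, $\psi=1+O(r^{-2})$ and $1/\bar r\le q^2+1/r$. Hence
$$
a=-\tfrac12s_0^2\big(1+O(q^2+1/r)\big).
$$
Since $a^2+\delta^6\lesssim q^2V^2$, the claim follows from (16).

**(d)** The limits exist because $\rho,\phi'\in C[0,\infty]$. Their expansions follow from (b), (c) and $s_0\to\delta$.

For the exact relation, note that $a'\to0$, so $\zeta\to iv_\infty$ and $\phi'\to v_\infty$, where $v_\infty=v(\infty)$. The equation $\mathcal D\zeta+\zeta^2-g+F=0$ shows that $\zeta'$ has a limit, which must be zero. Thus $F\to v_\infty^2$. Since $f=F/(1+\tau F)$, we get $f(A^2)=v_\infty^2/(1+\tau v_\infty^2)$. In the original variables $v_\infty=\sqrt\eta\,\kappa$, which gives the stated formula. ∎

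## References

[ABS] M. Aguareles, I. Baldomá, T. M-Seara, *A rigorous derivation of the asymptotic wavenumber in spiral wave solutions of the complex Ginzburg–Landau equation*, J. Eur. Math. Soc.; arXiv:2306.02191.

[CEQ] X. Chen, C. M. Elliott, T. Qi, *Shooting method for vortex solutions of a complex-valued Ginzburg–Landau equation*, Proc. Roy. Soc. Edinburgh Sect. A 124 (1994).

[DLMF] *NIST Digital Library of Mathematical Functions*, Chapter 10.

[G] J. M. Greenberg, *Spiral waves for λ–ω systems*, SIAM J. Appl. Math. 39 (1980).

[H] P. S. Hagan, *Spiral waves in reaction-diffusion equations*, SIAM J. Appl. Math. 42 (1982).

[HH] R.-M. Hervé, M. Hervé, *Étude qualitative des solutions réelles d'une équation différentielle liée à l'équation de Ginzburg–Landau*, Ann. Inst. H. Poincaré Anal. Non Linéaire 11 (1994).

[J] G. Jaramillo, *Existence of spiral waves in oscillatory media with nonlocal coupling*, arXiv:2401.15226 (January 2024).

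[KH] N. Kopell, L. N. Howard, *Target pattern and spiral solutions to reaction-diffusion equations with more than one space dimension*, Adv. Appl. Math. 2 (1981).

[S] A. Scheel, *Bifurcation to spiral waves in reaction-diffusion systems*, SIAM J. Math. Anal. 29 (1998), 1399–1418.

[SK] S. Shima, Y. Kuramoto, *Rotating spiral waves with phase-randomized core in nonlocally coupled oscillators*, Phys. Rev. E 69 (2004), 036213.
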